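\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\eps{\varepsilon}
\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\QQ{\mathcal Q}
\def\DD{\mathcal D}
\def\MM{\mathcal M}

\begin{document}

\title{Convergence to a single steady state for a\\
long-wave unstable thin film on a cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $\alpha>1$, the thin film equation
$u_t+\partial_x[u^n(u_{xxx}+\alpha^2u_x-\sin x)]=0$ on the circle can have
continua of steady states of equal mass. We prove that every strong
solution that obeys the standard energy and entropy bounds nevertheless
converges in $H^1$ to a single steady state with zero contact angles.
This holds for all $\alpha$, all masses and initial energies, and all
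$0<n\le3$, including the no-slip case. For $n>3$ it holds unless the
solution accumulates at one of finitely many explicit states.
\end{abstract}

\section{Introduction and description of the results}

A viscous film draining around a horizontal cylinder at rest is described
in the lubrication approximation by
\begin{equation}\label{pde}
u_t+\partial_x\bigl[u^n(u_{xxx}+\alpha^2u_x-\sin x)\bigr]=0,
\qquad x\in\Omega=\RR/2\pi\ZZ .
\end{equation}
The unknown is the film thickness, $x=0$ is the bottom of the cylinder, and
$n=3$ corresponds to the no-slip condition. Pukhnachev's model \cite{Pukh}
has $\alpha=1$, while inertial corrections lead to $\alpha>1$ \cite{Kel}.
The equation conserves mass and dissipates the energy
\[
E(u)=\int_\Omega\Bigl(\tfrac12u_x^2-\tfrac12\alpha^2u^2-u\cos x\Bigr)dx .
\]

Burchard, Chugunova and Stephens proved that for $\alpha\le1$ strong
solutions converge to the nonnegative energy minimizer of the same mass
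\cite[Theorem 4.3]{BCS}. For $\alpha>1$, their theorem requires that no
other steady state lie at or below the initial energy level. We know of no
later result that removes this restriction. We will show that, for every
$\alpha>1$ and every mass,
\begin{itemize}
\item if $0<n\le3$, every solution converges in $H^1$ to one steady state;
\item if $n>3$, the same is true unless the solution accumulates at a
\emph{critical} state. These states are explicit, there are finitely many
of each mass, and there are none if $\alpha\le1.43$.
\end{itemize}
The limit need not be the minimizer, since every steady state is a solution.
It has zero contact angles. The role of stationary drops with positive
contact angle was left open in \cite{BCS}; for $n\le3$ we find that they
are not even limit points. We do not know whether the exception for $n>3$
is necessary.

There are three obstacles. Steady states with two drops form continua. For
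integer $\alpha$ there can be a two-parameter family of steady films with
equal mass and energy. Most seriously, when $n\ge3$ the zero contact angle
condition is controlled only on average in time. Entropy arguments
\cite{BF,CC,BCS} therefore identify a limit along some sequence of times,
but allow excursions to other profiles in between. Stability and energy
levels of drops for related equations are studied in \cite{CC,LP}, and
formal late-time asymptotics for $\alpha=1$, $n=3$ are given in \cite{MWW}.

Our main tool bounds the displacement of an apparent contact point, and the
mass that passes it, by the dissipated energy, however long the time
interval. The closest results we know concern the true support, which is
constant for limits of positive solutions of the basic thin film equation.
This is due to Beretta, Bertsch and Dal Passo for $n\ge4$ \cite{BBD}, and to
Kn\"upfer, Roodenburg and Vel\'azquez for $n\ge3$ \cite{KRV}. Here the
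solution may be strictly positive, and the apparent contact points do move.
We also use localized entropies in the manner of Bernis \cite{Ber2}, a
pointwise variant of his inequalities \cite{Ber1}, and the
\L ojasiewicz--Simon argument \cite{Simon}.

\bigskip\noindent
{\bf Outline of the paper.} Write
\[
p=u_{xx}+\alpha^2u+\cos x,\qquad J=u^np_x\mathbf 1_{\{u>0\}},\qquad
D=\int_{\{u>0\}}u^np_x^2\,dx .
\]
By a \emph{solution} we mean a continuous function $u\ge0$ on
$\Omega\times[0,\infty)$ with $u(0)\in H^1$, smooth where $u>0$ and $t>0$,
such that $u_t+J_x=0$ in distributions and
\begin{equation}\label{class}
\int_0^T\!\!\int_\Omega u_{xx}^2\le C(1+T),\qquad
E(u(t))+\int_s^tD\le E(u(s)).
\end{equation}
The second inequality is required for $s=0$ and almost every $s>0$, and all
$t>s$. The strong solutions of Bernis--Friedman type considered in
\cite[Section 4]{BCS} have these properties. (Their approximations converge
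in $L^2_{loc}(H^1)$, which gives the energy inequality for almost every
$s$.) Uniqueness is not needed.

Section~\ref{s:steady} describes the steady states and the limit set.
Section~\ref{s:contact} proves the estimate for contact points.
Section~\ref{s:angle} uses it to exclude positive contact angles away from
the critical states, which are treated for $n=3$ in Section~\ref{s:crit}.
Section~\ref{s:res} deals with integer $\alpha$. The main result,
Theorem~\ref{main}, is proved in Section~\ref{s:conv}.

\section{Steady states and limit points}\label{s:steady}

Throughout, $\alpha>1$ and $\gamma=1/(\alpha^2-1)$. Let $\QQ$ be the affine
space of solutions of $q'''+\alpha^2q'=\sin x$ on $\RR$, that is,
\[
q=\lambda/\alpha^2-\gamma\cos x+A\cos\alpha x+B\sin\alpha x,
\qquad q''+\alpha^2q+\cos x=\lambda .
\]
Consider a continuous $w\ge0$ on $\Omega$ that agrees with an element of
$\QQ$ on each component of $\{w>0\}$. An end of a component is \emph{simple}
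if the one-sided derivative of $w$ is nonzero there. We call $w$ a
\emph{steady state} if it has no simple ends; these are the strong steady
states with zero dissipation of \cite{BCS}. A \emph{film} is a nonnegative
$2\pi$-periodic element of $\QQ$. Unless $\alpha$ is an integer, there is at
most one film of each mass. Set
\[
d_\tau(s)=\gamma(\cos s-\cos\tau)+A(\tau)(\cos\alpha s-\cos\alpha\tau),
\qquad A(\tau)=-\frac{\gamma\sin\tau}{\alpha\sin\alpha\tau}.
\]
The first lemma is essentially \cite[Lemma 3.4]{BCS}.

\begin{lemma}[Classification]\label{classify}
Let $q\in\QQ$ be nonnegative on $[a,b]$ with multiple zeros at $a$ and $b$,
and let $b-a=2\tau\in(0,2\pi]$. Then $\cos a=\cos b$. If $\tau=\pi$, then
$q$ is a film. Otherwise $\sin\alpha\tau\neq0$, $q>0$ on $(a,b)$, and $q$ is
either a \emph{hanging drop} $-d_\tau(x)$ with $\alpha\tau<\pi$ or a
\emph{sitting drop} $d_\tau(x-\pi)$ with $\alpha\tau>\pi$. Thus a steady
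state is a film or consists of at most one drop of each kind.
\end{lemma}

\begin{proof}
For $y=q-\lambda/\alpha^2+\gamma\cos x$, the quantity $y'^2+\alpha^2y^2$ is
constant. At a multiple zero of $q$ it equals $\gamma(\lambda-\cos x)^2$ plus
a constant. Since $\lambda-\cos x=q''\ge0$ at $a$ and $b$, both $\cos x$ and
$q''$ agree at these points. If $\tau=\pi$, this makes $q$ periodic.
Otherwise the interval is centred at $0$ or $\pi$ and contains no third zero.
The part of $q$ that is odd about the centre is a multiple of $\sin\alpha s$
with a double zero, so it vanishes. The boundary conditions now give
$\sin\alpha\tau\ne0$ and the formulas.

If $\alpha\tau>\pi$, then $d_\tau>0$ at a point $|s|<\tau$ with
$\cos\alpha s=\cos\alpha\tau$. If $\alpha\tau<\pi$, then $d_\tau<0$ on
$(-\tau,\tau)$, because $A'<0$ on $(0,\pi/\alpha)$ and
$\partial_\tau d_\tau=A'(\tau)(\cos\alpha s-\cos\alpha\tau)$.
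\end{proof}

Note that $d_\tau''(\tau)=\gamma(\alpha\sin\tau\cot\alpha\tau-\cos\tau)$. In
particular the ends of a hanging drop are zeros of order exactly two.

A steady state is \emph{critical} if it equals $d_\tau(x-\pi)$ on
$|x-\pi|\le\tau$ for some $\tau\in(0,\pi]$ with
\[
\tan\alpha\tau=\alpha\tau .
\]
It is determined by $\tau$ and its mass, and
$d_\tau''(\tau)=\gamma(\tau^{-1}\sin\tau-\cos\tau)>0$. The positive roots of
$\tan z=z$ are $j\pi+\zeta_j$, $j\ge1$, with $1.35<\zeta_j<\pi/2$. The first
is $4.4934\ldots$, so critical states require $\alpha>1.43$.

\begin{lemma}[Energy levels]\label{count}
Only countably many steady states made of hanging and sitting drops have a
given mass $M$ and a given energy.
\end{lemma}

\begin{proof}
Let $\Lambda(\tau)$ be the value of $\lambda$ for $d_\tau(x-\pi)$, and
$\MM(\tau)=\int_{-\tau}^\tau d_\tau$. Integrating the differential equation
and using the formula for $\partial_\tau d_\tau$, we get
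\[
\Lambda=\gamma(\alpha\sin\tau\cot\alpha\tau-\alpha^2\cos\tau),\quad
\alpha^2\MM=2\tau\Lambda+2\sin\tau,\quad
\frac{\MM'}{\Lambda'}=\frac2{\alpha^3}(\alpha\tau-\tan\alpha\tau).
\]
The mass $m=-\MM(\tau)$ of the hanging drop is an analytic diffeomorphism
from $(0,\pi/\alpha)$ onto $(0,\infty)$. Its multiplier
$\lambda_H(m)=-\Lambda(\tau)$ satisfies $1-\lambda_H\sim cm^{2/5}$ as
$m\to0$, since $1-\lambda_H\sim\tau^2/6$ and $m\sim2\tau^5/45$.

By analyticity there are countably many single drops of mass $M$.
Parametrize the states with two drops by the half-width $\sigma$ of the
sitting drop. Each drop obeys $dE=-\lambda\,dm$, so the total energy is
analytic in $\sigma$ with derivative $(\lambda_H(M-\MM)-\Lambda)\MM'$.
Suppose that this vanishes on an interval. Since $\MM\to+\infty$ as
$\sigma\downarrow j\pi/\alpha\in(0,\pi)$, the identity
$\Lambda=\lambda_H(M-\MM)$ continues analytically to the left until $\MM=M$.
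At that point $1-\Lambda$ and $M-\MM$ vanish to orders $2i$ and $5i$ for some
$i\ge1$. Then $\MM'/\Lambda'$ has a zero of order $3i$, but its positive
zeros are simple.
\end{proof}

Now fix a solution $u$ of mass $M>0$. Constants may depend on $u$, and
$f\asymp g$ means $cg\le f\le Cg$. The solution is bounded in $H^1$
\cite[Lemma 2.1]{BCS}, hence uniformly $\frac12$-H\"older in $x$. Off a null
set of times its energy decreases to a limit $E_\infty$, and
\begin{equation}\label{tail}
\limsup_{t\to\infty}E(u(t))\le E_\infty,\qquad
\DD(t):=\int_t^\infty D\le E(u(t))-E_\infty\quad\text{for a.e. }t.
\end{equation}
Since $\|J\|_2\le C\sqrt D$, interpolation between $H^{-1}$ and $H^1$ gives
\begin{equation}\label{move}
\|u(t)-u(s)\|_\infty^4\le C\int_s^t\sqrt D .
\end{equation}
Let $\omega$ be the compact set of uniform limit points of $u(t)$ as
$t\to\infty$. Neighbourhoods refer to the uniform norm.

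\begin{lemma}[Limit points]\label{limit}
Each $w\in\omega$ agrees with an element of $\QQ$ on each component of
$\{w>0\}$. If $E(w)=E_\infty$, then every sequence $u(t_k)$, $t_k\to\infty$,
that tends to $w$ uniformly does so in $H^1$. There is a steady state
$v\in\omega$ with $E(v)=E_\infty$.
\end{lemma}

\begin{proof}
By \eqref{move} we can shift $t_k$ by at most one, without changing the
limit, so that $D(t_k)\to0$. This proves the first claim. The second follows
from weak convergence and \eqref{tail}. By \eqref{class} there are times
$t_k\to\infty$ outside the null set along which $u$ is bounded in $H^2$, and
any limit along them serves as $v$.
\end{proof}

\emph{We fix such a $v$ for the rest of the paper.} A \emph{passage} from $w$
to $w'$ is a sequence of time intervals $[s_k,t_k]$ with $s_k\to\infty$,
$u(s_k)\to w$ and $u(t_k)\to w'$. Its \emph{trace} is the compact set of all
subsequential limits of $u$ at times in these intervals as $k\to\infty$.
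Moving the endpoints by bounded amounts changes neither $w,w'$ nor the trace.
Let $\Gamma$ be either $\omega$ or the trace of a passage ending at $v$. By
stopping at first exit times, we obtain the following property.
\begin{itemize}
\item[(E)] If $w\in\Gamma$ and $O$ is an open neighbourhood of $w$ with
$v\notin\overline O$, there is a passage from $w$ to a point of $\partial O$
with trace in $\Gamma\cap\overline O$.
\end{itemize}

For $n<3$, simple ends are excluded by a static inequality.

\begin{lemma}[Slope bound]\label{slope}
Let $2<n<3$. If $f\ge0$ is periodic, $C^1$, and smooth where positive, then
\[
|f_x|^5\le Cf^{3-n}N(f),\qquad N(f)=\int_{\{f>0\}}f^nf_{xxx}^2 .
\]
A uniformly convergent sequence of such functions with $N$ bounded converges
in $C^1$.
\end{lemma}

\begin{proof}
Let $x_0$ maximize $|f_x|^5(f+\eps)^{n-3}$, say with $f_x(x_0)=-\sigma<0$.
Then $ff_{xx}\le\sigma^2/5$ at $x_0$, so $H=f_x^2-2ff_{xx}\ge3\sigma^2/5$
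there. Let $x_1>x_0$ be the first point with $f_x=-\sigma/2$. We have $f>0$
on $[x_0,x_1]$ and $H(x_1)\le\sigma^2/4$. Since $H_x=-2ff_{xxx}$,
\[
\sigma^4\le CN\int_{x_0}^{x_1}f^{2-n}\le CN\sigma^{-1}f(x_0)^{3-n}.
\]
Let $\eps\to0$. The last claim follows because the slopes are uniformly small
where $f$ is small, and there are local $H^3$ bounds elsewhere.
\end{proof}

\section{Contact points}\label{s:contact}

In this section $n\ge3$. Define $U$ on $\RR\times[0,\infty)$ by $U_x=u$ and
$U_t=-J$. We treat the right end of a drop; left ends follow by reflection.
Fix a point $b_*$ and a set $Y\subset\QQ$ of one of two kinds. In the
\emph{simple case}, $Y$ is a compact set of functions with
$q(b_*)=0>q'(b_*)$. In the \emph{double case}, it consists of one function
with $q(b_*)=q'(b_*)=0<q''(b_*)$.

\begin{proposition}[Impermeability and pinning]\label{gate}
For each small $r_0>0$ there is $\eps>0$ with the following property. Take a
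passage from $w$ to $w'$ such that every element of its trace
\begin{itemize}
\item[(i)] is within $\eps$ of $Y$ on $[b_*-4r_0,b_*-r_0]$, and
\item[(ii)] differs on $[b_*-4r_0,b_*+r_0]$ from every element of $\QQ$.
\end{itemize}
Let $b,b'$ be the first zeros of $w,w'$ to the right of $b_*-r_0$. Then:
\begin{itemize}
\item[(a)] $U(b',t_k)-U(b,s_k)\to0$.
\item[(b)] In the simple case, $b'=b$.
\item[(c)] In the simple case with $n=3$, there are absolutely continuous
functions $b(t)$ on $[s_k-1,t_k]$ for large $k$, tending uniformly to $b$,
such that $|\dot b|\le CD$ and
\[
u(x,t)\asymp b(t)-x\quad\text{if}\quad
C\min\Bigl\{e^{-c/D(t)},\int_{t-1}^tD\Bigr\}\le b(t)-x\le r_0 .
\]
\end{itemize}
\end{proposition}

In the simple case (ii) follows from (i). To prove the proposition, we fit
steady profiles to $u$ on a chain of intervals that shrink towards the
contact point. We read off the mass or the position where the fit begins to
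fail. There the flux is bounded by $D$ rather than $\sqrt D$.

\begin{proof}
We work on $[s_k-3,t_k+3]$ with $k$ large.

\smallskip\noindent\emph{Step 1: Local fits.}
The primitives of elements of $\QQ$ form an affine space parallel to
$\mathcal K=\operatorname{span}\{1,x,\cos\alpha x,\sin\alpha x\}$. For
$I=[\xi-4r,\xi-r]$, let $Q$ be the $L^2(I)$-projection of $U$ onto this space
and $R=U-Q$. Fix an extension operator $\mathcal X$ from $[-4,-1]$ to $\RR$
that is bounded on $L^2$, $H^2$ and $H^4$, and put
\[
\nu=r^{-3}\bigl\|\mathcal X[R(\xi+r\,\cdot)]\bigr\|_{H^2(\RR)}^2 .
\]
After rescaling, $\mathcal K$ tends to the cubic polynomials as $r\to0$, so
the following estimates are uniform in $r$. First,
\begin{equation}\label{sup}
|R|+r|R_x|\le Cr^{3/2}\nu^{1/2}\quad\text{on }I.
\end{equation}
If $u>0$ on $I$, then $R_{xxxx}+\alpha^2R_{xx}=p_x$ and $R\perp\mathcal K$
give $\|R(\xi+r\,\cdot)\|_{H^4}\le Cr^{7/2}\|p_x\|$, where unmarked norms are
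in $L^2(I)$. Let $\xi$ depend on time and set $\tilde J=J-\dot\xi R_x$. Since
$\mathcal K$ is translation invariant, $Q_t$ and $R_t+\dot\xi R_x$ are the
components of $-\tilde J$ in $\mathcal K$ and $\mathcal K^\perp$. Using
$|(f,g)_{H^2(\RR)}|\le C\|f\|_{H^4}\|g\|_{L^2}$, we get
\begin{equation}\label{fit}
\nu\le Cr^4\|p_x\|^2,\qquad\|Q_t\|\le\|\tilde J\|,\qquad
|\dot\nu|\le C\|p_x\|\,\|\tilde J\| .
\end{equation}

\smallskip\noindent\emph{Step 2: The chain.}
Take $m=2$ for (a) and $m=1$ for (b), (c). After $r_0$, choose small
constants $\delta$, $\eta$, $\eps$ in this order. Put $\xi_0=b_*$ and
\[
r_j=2^{-j}r_0,\quad e_j=r_j^{2m-1},\quad I_j=[\xi_j-4r_j,\xi_j-r_j],\quad
B_j=[\xi_j-5r_j,\xi_j+5r_j].
\]
Once $\xi_j$ is defined, let $Q_j,\nu_j,\tilde J_j$ belong to $I_j$, and set
$q_j=Q_j'$ and $A_j=(\nu_j/e_j)^{1/2}$. Let
$H_j=(r_j^{-2}\min_{B_j}q_j-\delta/4)_+$ in the double case and $H_j=0$ in
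the simple case. Define the nondecreasing sequence
\[
\Sigma_j=\sum_{i\le j}\bigl[(A_i-\eta e_j/e_i)_++H_i\bigr].
\]
Level $j$ is \emph{active} if $\Sigma_j<\eta$. In that case $\xi_{j+1}$ is
the leftmost solution in $B_j$ of $q_j=\delta r_j^m$, and $\beta_j$ is the
leftmost zero of $q_jq_j'$ in $B_j$. Otherwise the chain stops. By
\eqref{fit}, $\nu_0+|\dot\nu_0|\le CD$. Thus $\nu_0\to0$ uniformly as
$k\to\infty$, and $\Sigma_0=0$.

We check inductively that the construction makes sense, with
\begin{equation}\label{anchor}
|\xi_{j+1}-\xi_j|+|\beta_j-\xi_j|\le C\sqrt\delta\,r_j,\qquad
-q_j'(\xi_{j+1})\ge c\sqrt\delta\,r_j^{m-1}.
\end{equation}
For $j=0$ this follows from (i). At an active level $j\ge1$ we have
$\sum_{i\le j}A_i\le3\eta$. Applying \eqref{sup} on $I_{j-1}\cap I_j$ gives
\begin{equation}\label{diff}
|\partial_x^i(Q_j-Q_{j-1})|\le C(A_j+A_{j-1})\,r_j^{m+1-i}
\quad\text{on }B_j,\quad0\le i\le3 .
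\end{equation}
The $B_j$ are nested. Summing over the levels, we find on $B_j$ that
$-q_j'\asymp1$ in the simple case and $q_j''\asymp1$ in the double case.
Moreover $q_j(\xi_j)=(2^m\delta+O(\eta))r_j^m$ and $q_j'(\xi_j)<0$, and in
the double case $\min_{B_j}q_j\le\delta r_j^2/2$. These facts imply
\eqref{anchor}.

Set $y_j=r_j(r_j-q_j'(\xi_{j+1}))\ge cr_j^m$. Then $q_j\asymp y_j$ on
$I_j\cup I_{j+1}$, and $u\asymp y_j$ on $I_j$ by \eqref{sup}. In the simple
case $y_j\asymp r_j$, and in the double case
$y_j/r_j\le y_{j-1}/r_{j-1}+Cr_j$. Since $n\ge3$, the weights
\[
\mu_j=y_j^nr_j^{2m-5}\qquad\text{satisfy}\qquad
\mu_j\asymp\mu_{j-1},\quad\mu_j\le C\mu_i\ \ (i\le j).
\]

The quantity we follow is $f_j=\beta_j$ if $m=1$ and $f_j=Q_j(\beta_j)$ if
$m=2$. Under a variation $dQ$ of the fit it changes by
$-dq(\beta)/q'(\beta)$, respectively by $dQ(\beta)+q(\beta)d\beta$. The last
term is zero or equals $-q\,dq'/q''$ at $\beta$, where $0\le q\le Cr_j^2$.
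Integrating along the segment from $Q_{j-1}$ to $Q_j$ gives
\begin{equation}\label{fdiff}
|f_j-f_{j-1}|\le Ce_j(A_j+A_{j-1}).
\end{equation}

\smallskip\noindent\emph{Step 3: Time derivatives.}
For active levels let $D_j=\int_{I_j}u^np_x^2$ and
$V_j=y_j^{-n/2}\|\tilde J_j\|$. The $I_j$ have bounded overlap, so
$\sum D_j\le CD$. By \eqref{fit} and \eqref{anchor},
\begin{equation}\label{speed}
|\dot f_j|+e_j|\dot H_j|+e_jr_j^{-1}|\dot\xi_{j+1}|\le C\mu_j^{1/2}V_j .
\end{equation}
With \eqref{sup} this yields $V_j\le CD_j^{1/2}+C\eta V_{j-1}$, where
$V_{-1}=0$ and $C$ does not depend on $\eta$. For small $\eta$ we conclude
that
\begin{equation}\label{sums}
\sum_{j\ \rm active}\bigl(V_j^2+\mu_jA_j^2+|\dot\nu_j|\bigr)\le CD .
\end{equation}
From now on constants may depend on $\eta$.

\smallskip\noindent\emph{Step 4: If level $j$ is active and $D\le c\mu_j$,
then $A_{j+1}\le\eta$ and $H_{j+1}=0$.}
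Let $\kappa=(D/\mu_j)^{1/2}$. By the $H^4$ estimate,
$r_j^i|\partial_x^i(u-q_j)|\le C\kappa r_j^m$ on $I_j$ for $i\le2$.
Integrating $(u-q_j)_{xxx}+\alpha^2(u-q_j)_x=p_x$ extends this bound to the
right within $B_j$ as long as $u\ge cy_j$. For small $\kappa$ it therefore
extends across $I_{j+1}$, so $u\asymp y_j$ there and $A_{j+1}\le C\kappa$.

Suppose that $H_{j+1}>0$. Then $q_j\ge cr_j^2$ on $B_{j+1}$ by \eqref{diff},
which forces $y_j\asymp r_j^2$ and $\mu_j\asymp r_j^{2n-1}$. The bound on
$u-q_j$ now extends across $B_{j+1}$. At its right end $u\ge cr_j^2$,
$u_x\ge cr_j$ and $u_{xx}\ge c$. On any interval where
$u\ge c(r_j+|x-\xi_j|)^2$, we have
\[
\int|p_x|\le\sqrt D\Bigl(\int u^{-n}\Bigr)^{1/2}
\le C\sqrt D\,r_j^{1/2-n}\le C\kappa .
\]
Since $\alpha^2u+\cos x$ varies by $O(\sqrt{r_0})$, this keeps $u_{xx}$
bounded below and propagates the lower bound on $u$ up to $b_*+r_0$. On the
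left, the lower bound holds on $I_0\cup\dots\cup I_j$. Hence $u$ is within
$C\kappa$ of $\QQ$ on $[b_*-4r_0,b_*+r_0]$. For small $\kappa$ and large $k$
this contradicts (ii), because the trace is compact.

\smallskip\noindent\emph{Step 5: Averaging.}
Put $\psi_j=\min\{1,2-2\Sigma_j/\eta\}$ for active levels and $\psi_j=0$
otherwise, and let
\[
F_N=f_0+\sum_{j=1}^N\psi_j(f_j-f_{j-1}).
\]
Near a time at which level $j-1$ is active, $A_j$ is lower semicontinuous in
$t$. If $A_j\le3\eta$ at such a time, then $u>0$ on $I_j$, so $\nu_j$ is
smooth nearby. By induction, $\psi_j$ is continuous, and it is locally
Lipschitz where it is positive. The integrable bounds below then show that
$F_N$ is absolutely continuous, with
\begin{equation}\label{Fdot}
\dot F_N=\sum_{j=1}^N\dot\psi_j(f_j-f_{j-1})
+\sum_{j<N}(\psi_j-\psi_{j+1})\dot f_j+\psi_N\dot f_N .
\end{equation}

If $A_i>\eta e_j/e_i$, then $|\dot A_i|\le C|\dot\nu_i|/e_j$. If $H_i>0$, then
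$\mu_i\le CD$ by Step 4, and $|\dot H_i|\le CD/e_i$ by \eqref{speed}. Hence
\begin{equation}\label{Sdot}
|\dot\Sigma_j|\le CD/e_j\quad\text{while level $j$ is active.}
\end{equation}
By \eqref{fdiff} and $\sum A_j\le3\eta$, the first sum in \eqref{Fdot} is
$O(D)$.

By \eqref{speed} and \eqref{sums}, the second sum is $O(D)$ provided that
\[
\sum_j\mu_j(\psi_j-\psi_{j+1})^2\le CD .
\]
The levels with $D>c\mu_j$ contribute at most $CD$, since the $\psi_j$
decrease. For the other active levels, Step 4 gives
\[
\psi_j-\psi_{j+1}\le C\sum_{i\le j}\frac{e_j}{e_i}\,
\mathbf 1_{\{A_i>\eta e_{j+1}/e_i\}} .
\]
This sum is at most twice its largest term. We square, use
$\mu_j\le C\mu_i$, and sum the geometric series in $j$ for fixed $i$. The
result is at most $C\sum\mu_iA_i^2\le CD$.

The last term in \eqref{Fdot} is bounded by $C\psi_N\sqrt{\mu_ND}$, and
$\mu_N\to0$ unless $n=3$ and $m=1$. In that case $\mu_N\asymp1$. If all
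levels are then active at time $t$, the function $u(t)$ vanishes linearly at
a point and is not in $H^2$. Such times form a null set. In all cases,
dominated convergence shows that $F=\lim F_N$ satisfies
\[
|F(t)-F(s)|\le C\int_s^tD .
\]

\smallskip\noindent\emph{Step 6: Conclusion.}
Shift $s_k,t_k$ by at most one so that $D\to0$ at these times. This changes
$U$ by $o(1)$. By \eqref{fdiff} and \eqref{sums}, $F-f_0\to0$ at both ends.
By (ii), the fits of $w$ and $w'$ do vanish near $b_*$, so $\beta_0$ tends to
$b$ and $b'$, respectively. This proves (a) and (b).

For (c) take $b(t)=F(t)$ with $m=1$. If $\Sigma_j\le\eta/2$, then
$|F-f_j|\le C\eta r_j$ by \eqref{fdiff}, with $C$ independent of $\eta$. Thus
$u\asymp F-x$ on $I_0\cup\dots\cup I_j$. Since $\mu_j\asymp1$, Step 4 and
$A_i^2\le CD_i$ show inductively that
$\Sigma_j\le C\sqrt{(j+1)D}\le\eta/4$ for $j+1\le c/D$. This gives the first
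range. Now let $d=\int_{t-1}^tD$ and choose $t'\in[t-1,t]$ with $D(t')\le d$.
If $r_j\ge Cd$, then $\Sigma_j(t')\le\eta/4$, and $\Sigma_j(t)\le\eta/2$ by
\eqref{Sdot}. This gives the second range.
\end{proof}

\section{Drops with positive contact angle}\label{s:angle}

We still assume $n\ge3$. Adjacent drops can exchange mass if they belong to
the same element of $\QQ$, so we group them. If $w\in\omega$ is not a film, a
\emph{sheet} of $w$ is a maximal interval on which $w$ agrees with a single
$q\in\QQ$. Its length $2\tau$ is at most $2\pi$, and $q$ vanishes at both
ends.

A function $\phi\in\operatorname{span}\{1,\cos\alpha s,\sin\alpha s\}$ with
\begin{equation}\label{kernel}
\phi(\pm\tau)=0,\qquad\int_{-\tau}^\tau\phi=0
\end{equation}
must vanish unless $\sin\alpha\tau=0$ or $\tan\alpha\tau=\alpha\tau$. We call
such lengths $2\tau$ \emph{resonant}. A sheet is \emph{soft} if
$\sin\alpha\tau=0$, or if $\tan\alpha\tau=\alpha\tau$ and both ends are
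simple.

\begin{lemma}[Rigidity]\label{rigid}
Let $\Gamma$ be as in {\rm(E)}. Let $q\in\QQ$ be nonnegative on $[a,b]$ with
no triple zero there, and with zeros at $a$ and $b$ of which at least one is
simple. Assume that no element of $\Gamma$ agrees with $q$ on a larger
interval. Let $K$ consist of one compact interval in each component of
$\{q>0\}\cap(a,b)$. If $w\in\Gamma$ is close enough to $q$ on $K$, there are
$w'\in\Gamma$, arbitrarily close to $w$ on $K$, with a soft sheet that
meets $K$.
\end{lemma}

\begin{proof}
Measure all distances on $K$, and consider only sheets that meet $K$. An
element of $\Gamma$ near $q$ is given on the intervals of $K$ by functions
$q_1,q_2,\ldots\in\QQ$ near $q$. It has a simple end, so it is not a film and
stays away from $v$. Its sheets end near zeros of $q$ in $[a,b]$. For the two
outer ends, this follows from the hypothesis and the compactness of $\Gamma$.

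The conditions ``$q_i\ne q_{i+1}$'' and ``$q_i$ takes negative values near a
given end of the $i$th component'' are open. They determine which intervals
lie in a common sheet, and which ends are simple; the other ends are double
zeros. In any neighbourhood of $w$, choose $w'\in\Gamma$ that satisfies as
many of these conditions as possible. The pattern of sheets and ends is then
the same for all elements of $\Gamma$ near $w'$. In the same way, we arrange
that the length of each sheet is either non-resonant or constant near $w'$.

By (E) there are passages from $w'$ to points $w''$ at arbitrarily small
positive distance. Apply Proposition~\ref{gate} at both ends of each sheet.
Corresponding sheets of $w'$ and $w''$ have the same mass and the same simple
ends. Along a sequence $w''\to w'$, the profiles on one sheet differ, and
their normalized differences converge to some $\phi\ne0$. This limit vanishes
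at a simple end because the end is fixed. It vanishes at a double end because
the nondegenerate minimum value stays zero. Its integral is zero because the
mass is fixed. By \eqref{kernel} the length is resonant, hence constant.

If $\sin\alpha\tau=0$ we are done. Otherwise $\phi'\neq0$ at both ends. Two
double ends would determine the profile, by Lemma~\ref{classify}. With
exactly one double end, both ends would be fixed, and the difference of the
profiles would be a nonzero multiple of $\phi$ with a double zero at that
end. So both ends are simple.
\end{proof}

\begin{lemma}[Simple ends occur only near critical states]\label{reduce}
Let $\Gamma$ be the trace of a passage ending at $v$, contained in a
sufficiently small neighbourhood of $v$. If an element of $\Gamma$ has a
simple end, then $v$ is critical. Moreover, some element of $\Gamma$ has a
sheet with two simple ends and the same length as the critical drop of $v$.
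This sheet and its profile tend to that drop as the neighbourhood shrinks.
\end{lemma}

\begin{proof}
Let $b$ be a simple end, say a right end. Apply (E) to neighbourhoods of all
small radii, measured on an interval just left of $b$. By
Proposition~\ref{gate}(b), uncountably many $q\in\QQ$ with a simple zero at
$b$ occur in $\Gamma$. The element of $\QQ$ with a triple zero at $a$ takes
the value
\[
\alpha^{-2}\int_a^b\bigl(1-\cos\alpha(b-s)\bigr)\sin s\,ds
\]
at $b$, which vanishes for only countably many $a$. So we can choose $q$
without triple zeros. Let $[a,b]$ be the longest sheet with this profile and
right end among the elements of $\Gamma$. By Lemma~\ref{rigid}, some element
of $\Gamma$ has a soft sheet.

There are finitely many resonant lengths up to $2\pi$. As the neighbourhood
shrinks, these soft sheets accumulate at intervals of the same length $2\tau$
on which $v$ agrees with an element of $\QQ$ and vanishes at both ends. If
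$\tau<\pi$, then $\sin\alpha\tau\ne0$ by Lemma~\ref{classify}. The same holds
if $\tau=\pi$, since for integer $\alpha$ a sheet of length $2\pi$ would be a
film. So $\tan\alpha\tau=\alpha\tau$. By Lemma~\ref{classify} the limit is
the critical drop; for $\tau=\pi$ this is the film $\gamma(1-\cos x)$.
\end{proof}

\section{Critical drops}\label{s:crit}

A drop of critical length can change its contact angles at constant mass
without moving its ends. For $n=3$ we will show that the angles cannot first
rise and then fall. We need a local entropy identity, which will be used
again in Section~\ref{s:res}.

\begin{lemma}[Local entropy]\label{entropy}
Let $n\ge3$ and $G(u)=u^{2-n}/((n-1)(n-2))$. Let $\chi\ge0$ be smooth, and
suppose that $u(s)>0$ on its support. Then $\int\chi G(u)$ is locally
absolutely continuous for $t\ge s$, and
\[
\frac d{dt}\int\chi G(u)=-\int p\,\Bigl(\chi u_x-\frac{\chi_xu}{n-1}\Bigr)_x
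\le-\int\chi u_{xx}^2+C\|\chi\|_{C^3}.
\]
\end{lemma}

\begin{proof}
The derivative of $\int\chi G(u+\eps)$ is $\int_{\{u>0\}}\zeta_\eps p_x$,
where
\[
\zeta_\eps=\Bigl(\frac u{u+\eps}\Bigr)^n
\Bigl(\chi u_x-\frac{\chi_x(u+\eps)}{n-1}\Bigr).
\]
When $u\in H^2$, we have $\zeta_\eps\in H^1$ and $\zeta_\eps=O(u^n)$. Cutting
off near $\{u=0\}$ shows that the derivative equals $-\int p(\zeta_\eps)_x$.
Furthermore $|(\zeta_\eps)_x|\le C(1+|u_x|+|u_{xx}|+u_x^2/u)$. The identity
$\int f_x^4/f^2=3\int f_x^2f_{xx}/f$ for $f=u+\eps$ gives
$\|u_x^2/u\|_2\le3\|u_{xx}\|_2$. We may thus integrate in time and let
$\eps\to0$, by monotone and dominated convergence. The inequality follows by
integration by parts and the $H^1$ bound.
\end{proof}

\begin{proposition}[No simple ends for $n=3$]\label{fold}
If $n=3$ and the neighbourhood in Lemma~\ref{reduce} is small enough, no
element of $\Gamma$ has a simple end.
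\end{proposition}

\begin{proof}
Otherwise let $w\in\Gamma$ have the sheet $[a_0,b_0]$ given by that lemma,
with profile $q$, length $2\tau$, and $z:=\alpha\tau=\tan z$. Since
$d_\tau''(\tau)>0$, we have $q>0$ on $(a_0,b_0)$. For any interval
$[a,b]=[\bar x-l,\bar x+l]$ put
\[
\phi(x)=\frac{\cos(z(x-\bar x)/l)}{\cos z}-1,\qquad\Phi(x)=\int_a^x\phi .
\]
Then $\phi$ has simple zeros at both ends and is positive just inside them,
and $\Phi$ has double zeros at both ends. The elements of $\QQ$ that vanish
at $a_0,b_0$ are the functions $q+\theta\phi$, with $\phi$ belonging to
$[a_0,b_0]$. Let $Y=\{q+\theta\phi:-\theta_0\le\theta\le\theta_1\}$, where
$\theta_0>0$ is small and $\theta_1$ is the largest value that preserves
nonnegativity. All members of $Y$ have simple ends, and only the last has
interior zeros.

\smallskip\noindent\emph{Step 1: The solution moves up and down along $Y$.}
We first show that the interior zeros of $q+\theta_1\phi$ are double, and
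that their distances from each other and from the ends are not resonant. By
compactness it suffices to treat the limit $q=d_\tau(x-\pi)$. The function is
then $\gamma(\cos s-\cos\tau)+A\phi$ with $s=x-\pi$ and $A>0$. A degenerate
interior zero could only lie at $s=0$, where the fourth derivative would be
$-1$, which is impossible.

By Lemma~\ref{classify} the interior zeros are $\pm s_0$ for one $s_0\ge0$.
Write $z=j\pi+\zeta$ with $\zeta=\zeta_j$, and $\alpha s_0=(j-1)\pi+\beta$.
Since $\cos s$ decreases, $\phi$ is minimal at $\alpha s=(j-1)\pi$, and
$\phi<0$ at $s_0$, we have $0\le\beta<\pi-\zeta$. The double zero gives
\[
A(\cos\beta+\cos\zeta)=\gamma\cos\zeta\,(\cos s_0-\cos\tau),\qquad
A\alpha\sin\beta=\gamma\cos\zeta\,\sin s_0 .
\]
By concavity of the sine, $\cos s_0-\cos\tau\ge\frac12(\tau-s_0)\sin s_0$.
Therefore $\cos\beta+\cos\zeta\ge\zeta\sin\beta$, and $\zeta>1.35$ implies
$\beta<\pi/3$. Also $\beta>0$ if $s_0>0$. So neither $(z\pm\alpha s_0)/2$ nor
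$\alpha s_0$ is a positive multiple of $\pi$ or a positive root of
$\tan t=t$. This proves the claim.

Take times at which $u\to w$, and the maximal time intervals around them on
which $u$ stays within a small distance of $Y$ on $[a_0,b_0]$. As
$v\in\omega$ has no simple ends, a subsequence of these intervals is a
passage. By Proposition~\ref{gate}, every element of its trace has simple
ends at $a_0,b_0$ and the same mass between them as $w$. It has only one
sheet there. This is clear away from $q+\theta_1\phi$. Near $q+\theta_1\phi$,
having several sheets is an open condition, and none of them can be soft, so
Lemma~\ref{rigid} with $\Gamma=\omega$ excludes it. The trace thus consists
of profiles $q+\theta\phi$, with $\theta<-\theta_0$ at both ends of the
passage.

\smallskip\noindent\emph{Step 2: The equation of motion.}
Let $a(t),b(t)$ be given by Proposition~\ref{gate}(c), and let $\phi,\Phi$
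now belong to $[a(t),b(t)]$. Spatial integrals are over this interval, and
$r$ is the distance to its nearer end. Put
\[
\vartheta=\int u\phi,\qquad m=\int u,\qquad
\dot\rho=K_0D-\rho,\quad\rho(0)=1,
\]
with $K_0$ large. Then $\rho\to0$, $\int^\infty\rho<\infty$, and $u\asymp r$
for $\rho\le r\le r_0$. Also $|\dot\vartheta|\le C(\sqrt D+D)$. Let
$\mathcal I$ be the interval of values of $\vartheta$ that corresponds to
$-\theta_0\le\theta\le0$. By Step 1, $\vartheta$ crosses each compact
subinterval of its interior upwards and later downwards.

Since $\phi_{xx}=-(z/l)^2(\phi+1)$, we have
$\int[u(\phi_{xx}+\alpha^2\phi)+\phi\cos x]=Z(\vartheta,t)$, where
\[
Z(\sigma,t)=\Bigl(\alpha^2-\frac{z^2}{l^2}\Bigr)\sigma-\frac{z^2}{l^2}\,m
+\int\phi\cos x .
\]
This function is affine in $\sigma$ and depends on $t$ only through
$(a,b,m)$. We claim that while $\vartheta\in\mathcal I$ there is a function
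$\Theta=\vartheta+o(1)$ with
\begin{equation}\label{ode}
\dot\Theta=\kappa Z(\vartheta,t)+O(D+\rho),\qquad\kappa\asymp1 .
\end{equation}

Let $\bar q\in\QQ$ vanish at $a,b$ and satisfy $\int\bar q\phi=\vartheta$. It
depends smoothly on $(a,b,\vartheta)$, and $u\asymp\bar q\asymp r$ on all of
$\{r\ge\rho\}$. There we also have
\begin{equation}\label{close}
|u-\bar q|\le C(\sqrt D\,r^{3/4}+\rho).
\end{equation}
To see this we may assume $D\le1$. Let $\tilde q\in\QQ$ agree with $u$ to
second order at $\bar x$. Integrating $p_x$ from the centre gives
$|(u-\tilde q)_{xx}|\le C\sqrt D/r$, so
$|(u-\tilde q)_x|\le C\sqrt D\,r^{-1/4}$. Since $u=O(\rho)$ at $r=\rho$, the
numbers $\tilde q(a)$, $\tilde q(b)$ and $\int\tilde q\phi-\vartheta$ are
$O(\sqrt D+\rho)$. Hence so is $\|\tilde q-\bar q\|_{C^1}$. Integrating
$(u-\bar q)_x$ from $r=\rho$ gives \eqref{close}.

Define $h$ by $h(\bar x)=0$ and $h_x=-\kappa\Phi/\bar q^3$, with $\kappa$
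chosen so that $\int h\,\partial_\vartheta\bar q=1$. At $(a_0,b_0)$ the
function $\partial_\vartheta\bar q$ is a positive multiple of $\phi$, so
integration by parts gives $\kappa\asymp1$. We have
\[
|h|+|\partial_\vartheta h|\le C\log(C/r),\qquad
|\partial_ah|+|\partial_bh|\le C/r .
\]
Let $\chi$ be a smooth function of $r/\rho$ that vanishes for $r\le\rho$ and
equals one for $r\ge2\rho$. Set $\Theta=\vartheta+\int(u-\bar q)h\chi$. Then
\[
\dot\Theta=\int J(h\chi)_x+\Bigl(\dot\vartheta-\int\bar q_th\chi\Bigr)
+\int(u-\bar q)(h\chi)_t .
\]
The second term is $O(D+\rho|\dot\vartheta|)$. By $|u-\bar q|\le Cr$ and
\eqref{close}, the third is
$O(D+\rho+|\dot\vartheta|\min\{1,\sqrt D+\rho\})$. Both are $O(D+\rho)$. By
Cauchy--Schwarz, the first differs from $-\kappa\int p_x\Phi\chi$ by at most
\[
C\sqrt D\,\Bigl[\Bigl(\int_{r\ge\rho}\frac{|u-\bar q|^2}r\Bigr)^{1/2}
+\rho|\log\rho|\Bigr]=O(D+\rho).
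\]
Finally,
\[
-\int p_x\Phi\chi=\int\bigl[u(\Phi\chi)_{xxx}
+(\alpha^2u+\cos x)(\Phi\chi)_x\bigr]=Z(\vartheta,t)+O(\rho),
\]
because $u=O(\rho)$ and $(\Phi\chi)_{xxx}=O(1/\rho)$ for $\rho\le r\le2\rho$.
This proves \eqref{ode}.

\smallskip\noindent\emph{Step 3: The contact points avoid recently wet
places.}
Call a time $t$ \emph{$T$-quiet} if $u(a(t),s)$ and $u(b(t),s)$ are at most
$T^{-3}$ for all $s\ge0$ in $[t-8T,t]$. We claim that if $T$ is large and
$\rho(t)\le1/T$, then $[t-1,t]$ contains a $T$-quiet time.

Divide $\Omega$ into $O(T^7)$ cells of length about $T^{-7}$. Starting at
time $(t-9T)_+$, mark a cell as soon as $u\ge T^{-3}$ somewhere in it. At that
moment $u\ge T^{-3}/2$ on the fivefold enlarged cell. By Lemma~\ref{entropy},
the integral of $u_{xx}^2$ over the threefold enlarged cell, from then until
time $t$, is at most $CT^{22}$. Also $\int_{t-1}^tD\le C/T$. So there is
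$t'\in[t-1,t]$ with $D(t')\le T^{-1/2}$ at which $\int u_{xx}^2\le T^{30}$
over every threefold enlarged marked cell.

At this time $u\asymp r$ down to $r=d:=Ce^{-c\sqrt T}$. Within distance $Cd$
of each contact point there is then a point where $u\le Cd$ and $|u_x|\ge c$.
Since $u\ge0$, the slope must halve within a further distance $Cd$. Thus
$\int u_{xx}^2\ge c/d>T^{30}$ there. Neither contact point lies in a marked
cell, and $t'$ is quiet.

\smallskip\noindent\emph{Step 4: $Z$ is almost increasing.}
We claim that for $\sigma\in\mathcal I$ and $s_k\le s<t\le t_k$,
\begin{equation}\label{mono}
Z(\sigma,t)+C_1\rho(t)\ge Z(\sigma,s)-C_1\rho(s).
\end{equation}
Let $\hat q\in Y$ correspond to $\sigma$. On any interval $[a,b]$,
\[
\int_a^b[\hat q(\phi_{xx}+\alpha^2\phi)+\phi\cos x]
=\hat q(b)\phi_x(b)-\hat q(a)\phi_x(a).
\]
Differentiate at $(a_0,b_0)$, where $\partial_\sigma Z=0$ and the mass of
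$\hat q$ is stationary. We find $\partial_bZ=\hat q'\phi_x(b_0)>0$ and
$\partial_aZ=-\hat q'\phi_x(a_0)<0$. These signs hold uniformly during the
passage, since $(a,b,m)$ converges uniformly.

Suppose first that $t$ is $T$-quiet and $s\ge t-8T$. Since $u(s)\asymp r$ for
$\rho(s)\le r\le r_0$,
\[
b(t)\ge b(s)-\rho(s)-CT^{-3},\qquad a(t)\le a(s)+\rho(s)+CT^{-3}.
\]
During $[s,t]$ we have $u\le2T^{-3}$ on intervals of length $cT^{-6}$ around
$a(t)$ and $b(t)$. Averaging $U_t=-J$ over these intervals shows that the
mass in $[a(t),b(t)]$ changes by at most
$CT^{-3/2}\int_s^t\sqrt D+CT^{-9}\le C/T$. As $u(s)=o(1)$ near the ends,
\[
|m(t)-m(s)|\le C/T+o(1)\bigl(|a(t)-a(s)|+|b(t)-b(s)|\bigr).
\]
With the signs of $\partial_aZ$ and $\partial_bZ$, this gives
\begin{equation}\label{step}
Z(\sigma,t)\ge Z(\sigma,s)-C(\rho(s)+1/T).
\end{equation}

For general $t$, the quantities $a,b,m$ vary by $O(\rho(t))$ on $[t-1,t]$.
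For $m$, use $m=\int u\chi+O(\rho)$ and
$|\frac d{dt}\int u\chi|\le C(D+\rho)$. This proves \eqref{mono} if
$s\ge t-1$. Otherwise let $T_i=2^i/\rho(t)$, and choose a $T_0$-quiet time
$t^0\in[t-1,t]$. As long as $s<t^i-8T_i$, Step 3 and the smallness of
$\int\rho$ provide a $T_{i+1}$-quiet time $t^{i+1}\in[t^i-8T_i,t^i-4T_i]$
with $\rho(t^{i+1})\le C/T_i$. Adding the inequalities \eqref{step} along
this finite chain, and the last one from $s$, gives \eqref{mono}.

\smallskip\noindent\emph{Step 5: Contradiction.}
Take three disjoint compact intervals inside $\mathcal I$. Since
$\int(D+\rho)\to0$, \eqref{ode} shows that the upward crossings of the lowest
and the highest contain times $t',t''$ at which $Z(\vartheta,\cdot)>C_1\rho$.
A later downward crossing of the middle one contains a time $t$ with
$Z(\vartheta(t),t)<-C_1\rho(t)$. By \eqref{mono}, the affine function
$Z(\cdot,t)+C_1\rho(t)$ is positive at $\vartheta(t')$ and $\vartheta(t'')$.
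But it is negative at $\vartheta(t)$, which lies between them.
\end{proof}

\section{Resonant films}\label{s:res}

In this section $\alpha$ is an integer. The functions in $\QQ$ of mass $M$
form a plane on which the energy is constant. The difficulty is that a film
with a zero might drift along the boundary of the nonnegative part of this
plane.

\begin{proposition}[Films do not drift]\label{films}
Let $n>0$, and let $\Gamma$ be as in {\rm(E)}. If $\Gamma$ consists of films,
then $\Gamma=\{v\}$.
\end{proposition}

\begin{proof}
Suppose not. Then $\DD>0$ for all time, and $\Gamma$ is uncountable by (E).
Write $u=q+f$, where $q$ is the $L^2$-projection of $u$ onto the plane, and
let $W=\|f_x\|_2$. By Lemma~\ref{limit}, $W\to0$ uniformly along any passage
with trace in $\Gamma$. By \eqref{tail},
\[
\DD\le\tfrac12\int(f_x^2-\alpha^2f^2)\le W^2\quad\text{for a.e. }t.
\]
If an inequality
\begin{equation}\label{loj}
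D\ge cW^{10/3}
\end{equation}
holds for almost all times along such a passage, then
$\int\sqrt D\le C\int D\DD^{-5/6}\to0$. By \eqref{move} the passage ends where
it starts. Near a positive film, $D\ge cW^2$ by Fourier series. So (E) shows
that no element of $\Gamma\setminus\{v\}$ is positive.

A film of mass $M$ is determined by any one of its zeros. A degenerate zero
satisfies $\cos x=\alpha^2M/2\pi$, and the films with two zeros are countable
by Lemma~\ref{count}. Hence some $w\in\Gamma\setminus\{v\}$ has a single,
nondegenerate zero $\xi_0$. By (E) there is a passage, within a small
neighbourhood of $w$, to a film $w'$ with a zero $\xi_1\neq\xi_0$. After a
reflection, $\xi_0<\xi_1<\xi_0+\frac12$. We work along this passage.

\smallskip\noindent\emph{Step 1: A weighted estimate for $n>2$.}
Let $\xi$ be the minimum point of $q$, and set
\[
d=\operatorname{dist}(x,\xi),\qquad h=u(\xi),\qquad R=K_1W^{2/3},\qquad
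\ell=R+\sqrt h,
\]
with $K_1$ large. Since $q-q(\xi)\asymp d^2$ and $|f-f(\xi)|\le W\sqrt d$, we
have $u\le C(\ell+d)^2$ everywhere, and $u\asymp(d+\sqrt h)^2$ where
$d+\sqrt h\ge R$.

Let $\tilde q\in\QQ$ agree with $u$ to second order at $\xi+\pi$, and let
$g=(u-\tilde q)_x$. Then $g-f_x$ is a combination of $\cos\alpha x$ and
$\sin\alpha x$, and is orthogonal to $f_x$. Thus $W\le\|g\|_2$ and
$\|g-f_x\|_{C^1}\le C\|g\|_2$. Integrating $g_{xx}+\alpha^2g=p_x$ from
$\xi+\pi$ gives
\begin{equation}\label{outer}
|g|+(d+\sqrt h)|g_x|\le C\sqrt D\,(d+\sqrt h)^{3/2-n}
\quad\text{where }d+\sqrt h\ge R .
\end{equation}
Consequently,
\begin{align}
W&\le C\ell^{2-n}\sqrt D&&\text{if }\sqrt h\ge R,\label{thick}\\
W&\le Cr\|f_{xx}\|_{L^2(d\le r)}+Cr^{2-n}\sqrt D&&\text{if }R\le r\le c.
\label{thin}
\end{align}
For \eqref{thin}, apply Poincar\'e's inequality to $g$ on $\{d\le r\}$, using
\eqref{outer} at the boundary, and absorb the term $Cr\|g\|_2$.

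\smallskip\noindent\emph{Step 2: The case $n<3$.}
Raising the exponent in $D$ increases it by at most a constant factor, so in
proving \eqref{loj} we may assume $2<n<3$. It suffices to show that
$D\ge cR^{2n-1}$ whenever $u\in H^2$. Suppose instead that $D=o(R^{2n-1})$
along a sequence of such times. Then $\sqrt h<R$ by \eqref{thick}. On
$\{d\ge R\}$, \eqref{outer} gives $g=o(R)$ and $\|g\|_{L^2}=o(W)$. It follows
that $g-f_x=O(W)=o(R)$ everywhere.

The functions $\hat u(y)=R^{-2}u(\xi+Ry)$ are bounded in $H^1(-3,3)$ and
bounded below for $1\le|y|\le3$, and $\int_{-3}^3\hat u^n\hat u_{yyy}^2\to0$.
Make them periodic by modifying them where $|y|>2$. By Lemma~\ref{slope}, a
subsequence converges in $C^1[-2,2]$. The limit is nonnegative and is
quadratic on each component of its positivity set. For $|y|\ge1$ its
derivative is $\kappa y$, where $\kappa=\lim q''(\xi)>0$. Being $C^1$, it
cannot vanish on the way inwards before $y=0$. So its derivative is
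$\kappa y$ throughout. Thus $f_x$ and $g$ are $o(R)$ on $\{d\le R\}$, and
$W\le\|g\|_2=o(W)$, which is absurd. Hence \eqref{loj} holds and $w'=w$, a
contradiction.

\smallskip\noindent\emph{Step 3: An inequality for $n\ge3$.}
Let $0<\eta\le\rho$ be small. Suppose that $u(\hat x)\le\rho^3$ at a point
$\hat x\in[\xi_0,\xi_0+2]$, which must then be near $\xi$. We claim that
\begin{equation}\label{static}
W\le\eta P^2+\eta^{-C}\ell^{21/4-2n}W^{-11/6}D,\qquad
P^2=\int_{\hat x-\rho}^{\xi_0+1}f_{xx}^2 .
\end{equation}
If $\sqrt h\ge R$, this follows from \eqref{thick} and $W\le\ell^{3/2}$. So
assume that $\ell\asymp W^{2/3}$ and $P^2<W/\eta$.

If $W\le\eta^4$, then $|\hat x-\xi|\le\rho/2$, and $r=c\sqrt{\eta W}$ lies in
$[R,\rho/2]$. The first term in \eqref{thin} is at most $W/2$. Thus
$W\le C\eta^{2-n}W^{1-n}D$, which implies \eqref{static}.

If $W>\eta^4$, it suffices to show that $D\ge\eps^{n+4}$ for
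$\eps=\eta^{16}$. Suppose not. Then $\|u-\tilde q\|_{C^2}\le C\eps^2$ on the
component of $\{u>\eps\}$ that contains $\xi+\pi$. Since $W\le\|g\|_2$, this
component is not all of $\Omega$. Its complement is an interval $[x_-,x_+]$
near $\xi$, where $\tilde q$ is uniformly convex. If $x_+<\hat x$, then
$0\le\tilde q\le2\rho^3$ on $[x_+,\hat x]$. So in any case
$x_+\ge\hat x-\rho/2$, and $\int u_{xx}^2\le C/\eta$ over
$[x_+-\rho/2,x_+]$. For $0\le s\le\rho/2$,
\[
0\le u(x_+-s)\le\eps-s\,u_x(x_+)+C\eta^{-1/2}s^{3/2}.
\]
The choice $s=\eta^{11}$ gives $0\le u_x(x_+)\le C\eta^5$. As
$\tilde q(x_\pm)=\eps+O(\eps^2)$, uniform convexity yields
$x_+-x_-\le C\eta^5$. Poincar\'e's inequality on $[x_-,x_+]$ now gives
$W\le\|g\|_2\le C\eta^{9/2}$, a contradiction.

\smallskip\noindent\emph{Step 4: The entropy ahead of the zero stays
bounded.}
Let $\rho_i=2^{-i}\rho_0$, $x_0=(\xi_0+\xi_1)/2$ and $x_{i+1}=x_i-2\rho_i$.
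Take $\rho_0$ so small that $u(s_k)>\rho_0^3$ on $[x_0-4\rho_0,\xi_0+2]$ for
large $k$. Let $\chi_i$ be a cutoff supported in $[x_i,\xi_0+2]$ and equal to
one on $[x_i+\rho_i,\xi_0+1]$, with $\|\chi_i\|_{C^3}\le C\rho_i^{-3}$. Let
$G_i$ be $G$ times a smooth cutoff in $u/\rho_i^3$ that equals one for
$u\le\rho_i^3/2$ and vanishes for $u\ge\rho_i^3$. Define
\[
S_i=\int\chi_iG_i(u),\quad
\mathcal T_i=\Bigl\{t\in[s_k,t_k]:\min_{[x_i,\xi_0+2]}u\le\rho_i^3\Bigr\},
\quad X_i=1+\int_{\mathcal T_i}W\,dt .
\]
The function $p$ differs from $f_{xx}+\alpha^2f$ by a constant. Inserting
$u=q+f$ in Lemma~\ref{entropy} and integrating by parts, we obtain
\[
\frac d{dt}\int\chi_iG(u)\le-\int\chi_if_{xx}^2+\rho_i^{-C}W .
\]
The function $G-G_i$ is smooth, so $\int\chi_i(G-G_i)(u)$ has derivative
$O(\rho_i^{-C}\sqrt D)$. Moreover $\sqrt D\le W+D/\sqrt\DD$, and $S_i$
vanishes off $\mathcal T_i$ and at $s_k$. Integration over $\mathcal T_i$
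gives
\begin{equation}\label{Sbound}
\sup_{[s_k,t_k]}S_i+\int_{\mathcal T_i}\!\int\chi_if_{xx}^2\le\rho_i^{-C}X_i .
\end{equation}

For $t\in\mathcal T_i$, apply \eqref{static} with $\rho=\rho_i$. Then
$\chi_{i+1}=1$ on the interval that defines $P$. Either
$\ell\ge c\rho_i^{3/2}$, or $\chi_{i+1}G_{i+1}(u)\ge c\ell^{4-2n}$ on
$\{d\le\ell\}$. In both cases \eqref{Sbound} gives
$\ell^{5-2n}\le\rho_i^{-C}X_{i+1}$. It also bounds the integral of $P^2$ over
$\mathcal T_i\cap\mathcal T_{i+1}$. Off $\mathcal T_{i+1}$, the lower bound
on $u$ and interpolation give $P^2\le CW^2+\rho_i^{-C}D$, and the term
$C\eta W^2$ can be absorbed. Since $\int D\DD^{-11/12}\le C$, we arrive at
\[
X_i\le\rho_i^{-C}\bigl(1+\eta X_{i+1}+\eta^{-C}X_{i+1}^\beta\bigr),\qquad
\beta=\frac{2n-21/4}{2n-5}<1 .
\]
Choose $\eta$ to be a high power of $\rho_i$. Young's inequality gives
$X_i\le\rho_iX_{i+1}+\rho_i^{-C}$, with $C$ independent of $i$ and $k$. For
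fixed $k$ the $X_i$ are bounded, so
\[
X_0\le\sum_{i\ge0}\rho_0\cdots\rho_{i-1}\,\rho_i^{-C}<\infty
\]
uniformly in $k$. By \eqref{Sbound}, $S_0(t_k)$ is bounded. But
$u(t_k)\to w'$, which vanishes quadratically at $\xi_1$, where $\chi_0=1$.
Fatou's lemma gives $S_0(t_k)\to\infty$, a contradiction.
\end{proof}

\section{Convergence to equilibrium}\label{s:conv}

We can now remove the restriction on the initial energy from
\cite[Theorem 4.3]{BCS}.

\begin{theorem}[Convergence to a single steady state]\label{main}
Let $\alpha>1$ and $n>0$, and let $u$ be a solution of Eq.~\eqref{pde} of
mass $M>0$, in the sense of Section~1. If $n>3$, assume in addition that no
critical state is an $H^1$-limit point of $u(t)$ as $t\to\infty$. Then there
is a steady state $v$ with zero contact angles such that
\[
\lim_{t\to\infty}\|u(t)-v\|_{H^1}=0 .
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{limit} it suffices to show that $\omega=\{v\}$.

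Let $n<3$ and $w\in\omega$. Approach $w$ along times at which $u\in H^2$,
$D\to0$ and $E\to E_\infty$. Lemma~\ref{slope}, with an exponent in
$(\max\{n,2\},3)$, gives convergence in $C^1$. So $w$ is a steady state of
energy $E_\infty$. By Lemma~\ref{count}, only countably many elements of
$\omega$ are not films. By (E), every neighbourhood of a point
$w\in\omega\setminus\{v\}$ contains uncountably many points of $\omega$. If
there is such a point, the same holds at $v$. Since the films form a closed
set, $\omega$ then consists of films. This forces $\alpha$ to be an integer
and contradicts Proposition~\ref{films}.

Let $n\ge3$, and suppose that $\omega\ne\{v\}$. Using last entrance times, we
find a passage to $v$ from the boundary of an arbitrarily small ball around
$v$, with trace $\Gamma$ in the closed ball. If $n>3$, then $v$ is not
critical. By Lemma~\ref{reduce} and Proposition~\ref{fold}, $\Gamma$ consists
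of steady states.

Suppose that some $w\in\Gamma\setminus\{v\}$ is not a film. There are
uncountably many such points near $w$, and only countably many single sitting
drops of mass $M$. So we may assume that $w$ has a hanging drop. Its ends are
double zeros. Hypothesis (ii) of Proposition~\ref{gate} holds there for all
nearby steady states, since a profile shared by a hanging and a sitting drop
is even about both $0$ and $\pi$, and hence is a film. So the hanging drop
has the same mass at both ends of every passage from $w$ that stays close to
$w$. This leaves countably many possible endpoints, whereas (E) provides
uncountably many.

Thus the uncountable set $\Gamma\setminus\{v\}$ consists of films, and its
limit point $v$ is a film too. Again $\alpha$ is an integer, and
Proposition~\ref{films} gives a contradiction.
\end{proof}

The additional assumption for $n>3$ is void if $\alpha\le1.43$, or if the
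initial energy lies below that of every critical state of mass $M$. In
particular it holds under the hypothesis of \cite[Theorem 4.3]{BCS}.

\bigskip\noindent
{\bf Summary (the no-slip model).} {\em Let $\alpha>0$, and let $u$ be a
solution of
\[
u_t+\partial_x\bigl[u^3\,\partial_x(u_{xx}+\alpha^2u+\cos x)\bigr]=0
\]
that satisfies \eqref{class}, with any positive mass and any finite energy.
Then $u(t)$ converges in $H^1$ as $t\to\infty$. For $\alpha\le1$ the limit is
the energy minimizer, by \cite{BCS}. For $\alpha>1$ it is a film, a hanging
drop, a sitting drop, or a pair of such drops, and all its contact angles
are zero.}

\end{document}
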